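# Exact Rényi operator space entanglement in the rule 54 chain: prefactors, a transition at $n=3/2$, and the entanglement spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-time behavior of the Rényi Operator Space Entanglement (OSE) entropies $S_n$ in the rule 54 chain, for every Hermitian local diagonal operator and every $n>0$. For traceless operators we prove that $S_n=\ln t+O(1)$ when $n<3/2$. For $n>3/2$ the prefactor of the logarithm becomes $(2n-1)/(4n-4)$, unless two explicit coefficients of the operator vanish, in which case it remains $1$. For $\sigma^z$ we also obtain the additive constants for all finite $n$, and the limiting distribution of the entanglement spectrum. Finally, we prove that the spectrum of an operator with nonzero trace is asymptotically fixed by that of its traceless part, and we compute the leading error. The proofs rest on an exact mapping of the evolved operator to two independent random walks.

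## 1. Introduction

The cost of storing a Heisenberg operator $O(t)$ as a Matrix Product Operator (MPO) is set by its Schmidt decomposition [1,2]. For the bipartition $A=\{x\le0\}$, $B=\{x\ge1\}$ and a normalized operator, this reads
$$O(t)=\sum_j\sqrt{\lambda_j}\,O_{A,j}\otimes O_{B,j},\qquad \lambda_1\ge\lambda_2\ge\dots,$$
with orthonormal operators on each side. The $\lambda_j$ form the operator entanglement spectrum (ES). Their moments and the Rényi OSE entropies are
$$M_n=\sum_j\lambda_j^n,\qquad S_n=\frac{\ln M_n}{1-n},$$
with $S_1=-\sum_j\lambda_j\ln\lambda_j$ and $S_\infty=-\ln\lambda_1$.

Analytical results exist for free fermions [3], dual-unitary circuits [4] and hard-core gases [5]. Integrability alone does not force logarithmic growth, since Pozsgay has found a Yang–Baxter circuit with $S_1\propto\sqrt t$ [6]. The standard interacting example with logarithmic growth is the rule 54 chain [7]. Its local operators have exact MPOs of bond dimension $O(t^2)$, so that $S_n\le2\ln t+O(1)$ [8,9]. A logarithmic bound in the system size holds at late times in finite chains [10].

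To our knowledge, neither the true prefactor nor a matching lower bound has been derived for rule 54. Ref. [11] attributed the growth to the diffusion of solitons, through an approximation that gives an $n$-independent result. In Ref. [12], Alba studied the Rényi entropies numerically. For $\sigma^z$, the fitted prefactors were $0.92(2)$, $0.80(5)$, $0.76(5)$, $0.64(5)$ for $n=1,2,3,\infty$, and the data suggested $\lambda_1\sim t^{-2/3}$. The same work gave evidence that an approximation of Ref. [13], relating the ES of an operator to that of its traceless part, becomes exact at long times.

Here we settle these questions for diagonal operators. For $\sigma^z$ we prove
$$S_n=\begin{cases}\ln t+O(1),&0<n<3/2,\\ \ln t-2\ln\ln t+O(1),&n=3/2,\\ \dfrac{2n-1}{4(n-1)}\ln t+O(1),&3/2<n\le\infty.\end{cases}\tag{1}$$
The exact prefactors for $n=1,2,3,\infty$ are therefore $1,\frac34,\frac58,\frac12$. The transition arises because the ES has two parts. About $t$ levels of size $1/t$ carry almost all the weight, while about $t^{1/4}$ levels of size $t^{-1/2}$ dominate the high moments.

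Section 2 defines the model and states the results. Section 3 gives the mapping to random walks, and Section 4 bounds the Schmidt values. Section 5 treats $n\ge3/2$, Section 6 the ES of $\sigma^z$, and Section 7 operators with nonzero trace. We conclude in Section 8.

## 2. Model & setup

### 2.1 Rule 54 chain

Each site $x\in\mathbb Z$ carries a qubit with basis states $s_x=0,1$, and $\sigma^z_x=2s_x-1$. The gate at $x$ maps $s_x$ to $s_x\oplus(s_{x-1}\vee s_{x+1})$. One unit of time consists of the gates on even sites followed by those on odd sites. The opposite order is equivalent by reflection.

Throughout, $O$ is Hermitian, diagonal, and supported on a fixed finite set. The normalized trace is the average $\mathbb E$ over independent fair bits, and we take $\mathbb E\,O^2=1$. The operator $O(t)$ is a function $K(s_A,s_B)$ of the initial bits. Regarded as a kernel between the two $L^2$ spaces, $K$ has singular values $\sqrt{\lambda_j}$.

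We write $f\simeq g$ if $f/g\to1$ as $t\to\infty$. The positive constants $c,C$ may depend on $O$ and $n$, but not on $t$. The operator norm is $\|\cdot\|$, the Schatten norms are $\|\cdot\|_r$, and $\lambda_j(K)$ denotes the squared singular values of $K$. We use Weyl's and Mirsky's inequalities [14]:
$$\sqrt{\lambda_{i+j-1}(K+K')}\le\sqrt{\lambda_i(K)}+\sqrt{\lambda_j(K')},\qquad \lambda_{i+j-1}(KK')\le\lambda_i(K)\lambda_j(K'),$$
$$\sum_j\Big(\sqrt{\lambda_j(K)}-\sqrt{\lambda_j(K')}\Big)^2\le\|K-K'\|_2^2 .$$

### 2.2 Results

For traceless $O$, let $w_A(t)$ be the squared norm of the component of $O(t)$ that acts as the identity on $B$. Define $w_B(t)$ symmetrically. Thus $w_A$ is the sum of the squared infinite-temperature correlators between $O(t)$ and all Pauli strings in $A$. A link between correlators and $S_{n>1}$ was made earlier in Ref. [15].

**Theorem 1.** *Let $O$ be traceless. The limits $D_{A,B}=\lim_{t\to\infty}\sqrt{2\pi t}\,w_{A,B}(t)$ exist, and the following hold.*

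*(i) $S_n=\ln t+O(1)$ for $0<n<3/2$.*

*(ii) If $D_A=D_B=0$, then $S_n=\ln t+O(1)$ for all $0<n\le\infty$.*

*(iii) Otherwise $ct^{-1/2}\le\lambda_1\le Ct^{-1/2}$, and*
$$M_{3/2}\simeq\big(D_A^{3/2}+D_B^{3/2}\big)\frac{4\ln t}{3\pi^{5/2}\sqrt t},\qquad M_n\simeq(D_A^n+D_B^n)\,C_n\,t^{\frac14-\frac n2}\quad(n>3/2).\tag{2}$$
*Here $C_n=\sqrt{2/(\pi n)}\int_{\mathbb R}dk\,\mathrm{Tr}\,\mathcal L_k^n$, where $\mathcal L_k$ is the positive operator on $L^2(\mathbb R)$ with kernel $\pi^{-1}e^{-(x^2+x'^2)/2-k^2|x-x'|}$.*

For instance, $C_2=\Gamma(1/4)/(2^{3/4}\pi^{3/2})$. Section 3.3 gives a finite recipe for $D_{A,B}$. It yields $D_A=D_B=1/4$ for $\sigma^z$, so (1) follows. The operator $(\sigma^z_0-\sigma^z_1)/\sqrt2$ belongs to case (ii).

Next, set $X=e^{i\theta_1}$, $Y=e^{i\theta_2}$, $Z=XY$, and let $\langle\cdot\rangle_\theta$ be the average over the two angles. With $\Pi=\mathrm{diag}(\frac12,\frac14,\frac14)$, define
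$$g=\frac{2\,|1-Z|^4}{|2-X-XZ|^2\,|2-Y-YZ|^2},\qquad \Xi=\Pi^{1/2}\begin{pmatrix}1&Z&Z\\1&X^{-1}&Y\\1&Y&YZ\end{pmatrix}\Pi^{1/2},\qquad \rho=g\,\Xi^\dagger\Xi .$$

**Theorem 2.** *Let $O=\sigma^z$. For every bounded continuous function $f$,*
$$\lim_{t\to\infty}\sum_j\lambda_jf(t\lambda_j)=\int_0^1dx\,\big\langle\mathrm{Tr}\big[\rho\,f(8x\rho/\pi)\big]\big\rangle_\theta .\tag{3}$$
*For $0<n<3/2$,*
$$S_n=\ln\frac{\pi t}8+\frac1{n-1}\ln\frac n{\langle\mathrm{Tr}\rho^n\rangle_\theta}+o(1),\qquad S_1=\ln\frac{\pi t}8+1-\langle\mathrm{Tr}\,\rho\ln\rho\rangle_\theta+o(1).\tag{4}$$

**Theorem 3.** *Let $O=\sqrt p\,\mathbb 1+\sqrt{1-p}\,O'$, with $0<p<1$ and $O'$ traceless and normalized. Let $\lambda'_j,M'_n,S'_n,D_{A,B}$ refer to $O'$. Then*
$$\sum_{j\ge1}\big|\lambda_{j+1}-(1-p)\lambda'_j\big|=\lambda_1-p=\frac{(1-p)(D_A+D_B)}{\sqrt{2\pi t}}+o(t^{-1/2}).\tag{5}$$
*Moreover, $\sum_{j\ge2}\lambda_j^n\simeq(1-p)^nM'_n$ for every finite $n>0$, and*
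$$S_1=(1-p)S_1'-p\ln p-(1-p)\ln(1-p)+o(1).$$

## 3. Operator spreading as two random walks

### 3.1 The lattice of zeros

Assign the initial bits to time $\tau=0$ on even sites and to $\tau=1$ on odd sites. Each update raises $\tau$ by two. In the coordinates $u=(\tau-x)/2$, $v=(\tau+x)/2$, the rule is
$$s_{u+1,v+1}=s_{u,v}\oplus(s_{u+1,v}\vee s_{u,v+1}),\tag{6}$$
and $O(t)$ is a fixed function of the bits near the point $(t,t)$.

The quadrant $u,v\ge0$ is determined by the corner $s_0=s_{0,0}$ and the two arms $a_u=s_{u,0}$, $a'_v=s_{0,v}$, with $u,v\ge1$. Any finite part of $a$ is produced by gates acting within $x\le-1$, and any finite part of $a'$ by gates within $x\ge1$. Gates permute configurations, so all these bits are independent and fair. Hence $K$ may be viewed as a kernel between $(s_0,a)$ and $a'$. This is the usual light-cone reduction, as in Refs. [4,6].

Call a point $q$ a *zero* if $s_q=0$. For a zero, define
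$$\alpha(q)=s_{q+(1,0)},\quad\beta(q)=s_{q+(0,1)},\quad \mathcal Aq=q+(1+\alpha,\alpha),\quad\mathcal Bq=q+(\beta,1+\beta).$$

**Lemma 1.** *The points $\mathcal Aq$ and $\mathcal Bq$ are zeros, with $\beta(\mathcal Aq)=\beta(q)$ and $\alpha(\mathcal Bq)=\alpha(q)$. Consequently $\mathcal{AB}q=\mathcal{BA}q=q+(1+\alpha+\beta)(1,1)$. This is the first zero after $q$ on its diagonal.*

*Proof.* Take $q=(0,0)$. If $\alpha=0$, then $s_{1,0}=0$ and $s_{1,1}=\beta$. If $\alpha=1$, Eq. (6) gives successively $s_{1,1}=1$, $s_{2,1}=0$, $s_{1,2}=1-\beta$ and $s_{2,2}=\beta$. This proves the claims on $\mathcal Aq$, and those on $\mathcal Bq$ follow by symmetry. Finally, $s_{1,1}=\alpha\vee\beta$, and $s_{2,2}=1$ when $\alpha=\beta=1$, so no zero is skipped. ∎

The lemma expresses the known conservation of asymptotic soliton spacings (see Ref. [10]). A related description of the history of the chain at a fixed position is given in Ref. [16].

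Define the *$\alpha$-word* of a zero as $(\alpha(\mathcal A^Nq))_{N\ge0}$, and its $\beta$-word symmetrically. By Lemma 1, $\mathcal A$ deletes the first letter of the $\alpha$-word and preserves the $\beta$-word. The map $\mathcal B$ does the opposite.

### 3.2 Separating $A$ from $B$

The *row* of a point $q$ is the sequence $(s_{q+(u,0)})_{u\ge1}$. If $q$ has row $w$ and $s_{q+(1,1)}=i$, then $q+(1,1)$ has row $\Phi_iw$, where
$$(\Phi_iw)_u=w_u\oplus\big(w_{u+1}\vee(\Phi_iw)_{u-1}\big),\qquad(\Phi_iw)_0=i .$$
The map $(w_1,\dots,w_M)\mapsto((\Phi_iw)_1,\dots,(\Phi_iw)_{M-1},w_M)$ is invertible. Hence $\Phi_i$ sends independent fair bits to independent fair bits.

The $\alpha$-word of a zero is a function $\eta$ of its row alone. Writing concatenation as juxtaposition,
$$\eta(0w)=0\,\eta(w),\qquad\eta(1w)=1\,\eta(\Phi_0w).$$
By induction, $\eta$ also preserves the law of fair bits. Define the sequence $\zeta$ by $\eta(a)=a_1\zeta$, and define $\zeta'$ from $a'$ in the same way.

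Let $\mu=a_1(2-a_2)$ and $\mu'=a'_1(2-a'_2)$. Each takes the values $0,1,2$ with probabilities $\frac12,\frac14,\frac14$.

**Lemma 2.** *The variables $s_0,\mu,\mu',\zeta,\zeta'$ are independent, and $\zeta,\zeta'$ consist of independent fair bits. There is a zero $d$ with $\alpha$-word $\zeta$ and $\beta$-word $\zeta'$. For $s_0=0$ it is $d=(1+a_1+a_1')(1,1)$. For $s_0=1$ it is given by the table:*

| | $\mu'=0$ | $\mu'=1$ | $\mu'=2$ |
|---|---|---|---|
| $\mu=0$ | (2,2) | (1,2) | (2,3) |
| $\mu=1$ | (2,1) | (2,2) | (3,3) |
| $\mu=2$ | (3,2) | (3,3) | (4,4) |

*Proof.* Take a zero $q$ with row $0w$. The zero $\mathcal{BA}q$ has $\alpha$-word $\eta(w)$. Its row is $\Phi_0(0w)$ if $\beta(q)=0$, and $\Phi_0\Phi_1(0w)$ if $\beta(q)=1$. Therefore
$$\eta(\Phi_0(0w))=\eta(\Phi_0\Phi_1(0w))=\eta(w).\tag{7}$$
Next, $\Phi_0(1w)$ consists of the letter $1-w_1$ followed by $\Phi_{1-w_1}w$. Together with (7), this shows that $\eta(\Phi_0a)$ equals $\zeta$ if $a_1=0$, and equals the letter $1-a_2$ followed by $\zeta$ if $a_1=1$.

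If $s_0=0$, take $d=\mathcal{AB}(0,0)$. If $s_0=1$ and $a_1=a_1'=0$, then $(2,2)$ is a zero with row $\Phi_0\Phi_1a$, and (7) applies. In the remaining cases $(1,1)$ is a zero with row $\Phi_0a$, and we take $d=\mathcal A^{a_1}\mathcal B^{a_1'}(1,1)$. This gives the table.

The sequence $\zeta$ is fair conditionally on $a_1$. Conditionally on $a_1a_2=10$, Eq. (7) gives $\zeta=\eta(a_3a_4\dots)$, which is fair. It is then also fair conditionally on $a_1a_2=11$. ∎

Introduce the random walks $H_N=\zeta_1+\dots+\zeta_N$ and $H'_N=\zeta'_1+\dots+\zeta'_N$. By Lemmas 1 and 2, for large $t$ the zeros near $(t,t)$ are exactly the points $d+q_{N,N'}$, where
$$q_{N,N'}=(N+H_N+H'_{N'},\ N'+H_N+H'_{N'}).\tag{8}$$
The variables $(s_0,\mu,\zeta)$ belong to $A$, and $(\mu',\zeta')$ belong to $B$.

On the main diagonal, $q_{N,N}=(W_N,W_N)$ with $W_N=N+H_N+H_N'$. This walk has independent steps in $\{1,2,3\}$ with mean $2$. By the renewal theorem [17], the probability $u_j$ that it visits $j$ tends to $1/2$.

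### 3.3 Local operators

Let $\mathcal O(q)$ be the value of the observable on the pattern (8), with $(t,t)$ replaced by a nearby point $q$. Then $K=\mathcal O((t,t)-d)$.

The pattern near $q$ is fixed by the distance from $q$ to the last zero on its diagonal, and by boundedly many letters around that zero. Moving the reference zero back by a fixed number of steps gives
$$\mathcal O(q)=\sum_{N,N',r}\mathbf 1[q=q_{N,N'}+(r,r)]\;\psi(r;\omega_N,\omega'_{N'}),\qquad\omega_N=(\zeta_{N+1},\dots,\zeta_{N+R}).$$
Here $\omega'_{N'}$ is built from $\zeta'$ in the same way, and $\psi$ has finite support in $r\in\mathbb Z$. The range $R$ can be enlarged freely, and we fix it large enough for what follows.

With $N_0=\lfloor t/4\rfloor$, define
$$K[\psi]=\sum_{N=N_0}^{2t}\psi(t-W_N;\omega_N,\omega'_N).$$
Since $N\le W_N\le3N$, the limits of summation are immaterial for finitely supported $\psi$ and large $t$.

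Let $T$ be the shift of words. For fixed $e\in\mathbb Z^2$ with $k=e_2-e_1\ge0$, Eq. (8) gives $\mathcal O((t,t)-e)=K[\psi_e]$. Here
$$\psi_e(r;\omega,\omega')=\psi(r-e_2-i;T^k\omega,\omega'),\tag{9}$$
and $i$ is the sum of the first $k$ letters of $\omega$. The case $k<0$ is symmetric.

Put $\Psi=\sum_r\psi(r)$, with *marginals* $\Psi_A(\omega)=\mathbb E_{\omega'}\Psi$ and $\Psi_B(\omega')=\mathbb E_\omega\Psi$. The renewal theorem gives $\mathbb EK\to\mathbb E\Psi/2$. Thus $\mathbb E\Psi=0$ for traceless $O$, which we assume until Section 7.

Call a function of the form $\chi\circ T-\chi$ a *coboundary*. By (9), changing $e$ changes the marginals only by coboundaries. Write $\varepsilon=2\zeta-1$ and expand $\Psi_A$ in monomials $\prod_{i\in I}\varepsilon_i$, with $\emptyset\ne I\subset\{1,\dots,R\}$. Translate each set $I$ until $\max I=R$. The result $m_A$ differs from $\Psi_A$ by a coboundary and is odd in $\varepsilon_R$. This is a finite-range form of Gordin's martingale decomposition [18]. We define $m_B$ likewise and set
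$$D_A=\mathbb E\,m_A^2,\qquad D_B=\mathbb E\,m_B^2 .$$
Section 5.1 shows that these are the limits in Theorem 1.

For $\sigma^z$ one has $\psi=\mathbf 1[0\le r\le\zeta_1+\zeta_1']-2\delta_{r,0}$. Hence $\Psi=(\varepsilon_1+\varepsilon'_1)/2$ and $D_A=D_B=1/4$. By (9), $\sigma^z_0$ and $\sigma_1^z$ have the same $m_A$ and $m_B$, so their difference has $D_A=D_B=0$.

## 4. Analytical bounds on the Schmidt values

### 4.1 Isolating the large singular values

**Lemma 3.** *If $\psi$ has finite support and both marginals of $\Psi$ are coboundaries, then $\|K[\psi]\|\le Ct^{-1/2}$.*

*Proof.* The first $N_0$ letters enter only through $h=H_{N_0}$ and $h'=H'_{N_0}$. Replace the binomial laws of $h$ and $h'$ by the counting measure on $\mathbb Z$. Since the binomial weights are at most $Ct^{-1/2}$, the norm of $K[\psi]$ is at most $Ct^{-1/2}$ times that of the new kernel.

The new kernel depends on $h,h'$ only through $h+h'$. Its norm is therefore $\sup_{|\kappa|\le\pi}\|\hat K(\kappa)\|$, where
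$$\hat K(\kappa)=\sum_Ne^{i\kappa(N+\tilde H_N+\tilde H'_N)}\,\hat\psi(\kappa;\omega_N,\omega_N'),\qquad\hat\psi=\sum_re^{i\kappa r}\psi(r),$$
and $\tilde H_N=H_N-H_{N_0}$.

Expand $\hat\psi$ in monomials of $\varepsilon$ and $\varepsilon'$. Each term gives an operator $\sum_N|f_N\rangle\langle f'_N|$. Its squared norm is at most the product of the norms of the two Gram matrices. There are two types of families:

- The family $e^{i\kappa\tilde H_N}$ has Gram entries of modulus $\cos(\kappa/2)^{|N-N'|}$. Its Gram norm is at most $C/\kappa^2$.
- The same family multiplied by a nonconstant monomial of $\omega_N$ has vanishing Gram entries for $|N-N'|\ge R$. Its Gram norm is at most $2R$.

It follows that
$$\|\hat K(\kappa)\|\le C\left(\frac{|\mathbb E\hat\psi|}{\kappa^2}+\frac{\max|\mathbb E_\omega\hat\psi|+\max|\mathbb E_{\omega'}\hat\psi|}{|\kappa|}+\max|\hat\psi|\right).\tag{10}$$

Now consider $\psi^\chi=\delta_{r,1+\zeta_1+\zeta_1'}\,\chi(T\omega)-\delta_{r,0}\,\chi(\omega)$, where $\zeta_1,\zeta_1'$ are the first letters of $\omega,\omega'$. The sum $K[\psi^\chi]$ telescopes to zero, and $\sum_r\psi^\chi=\chi\circ T-\chi$. Subtracting such terms, and their mirror images, makes both marginals of $\Psi$ vanish without changing $K[\psi]$.

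The choice $\chi=1$ leaves $\Psi$ unchanged and has $\partial_\kappa\mathbb E\hat\psi^\chi(0)=2i$. Subtracting a multiple of it makes $\mathbb E\hat\psi=O(\kappa^2)$. The two partial averages are $O(\kappa)$, so (10) is bounded uniformly in $\kappa$. ∎

Apply Lemma 3 to $\psi_d-\delta_{r,0}(m_A+m_B)$, for each of the finitely many values of $(s_0,\mu,\mu')$. This gives
$$K=K_A+K_B+K_{\rm reg},\qquad\|K_{\rm reg}\|\le Ct^{-1/2},\tag{11}$$
where
$$K_A=\sum_N\delta_{W_N,t}\,m_A(\omega_N),\qquad K_B=\sum_N\delta_{W_N,t}\,m_B(\omega'_N).$$
These kernels are bounded functions, so $\|K_{\rm reg}\|_2\le C$.

### 4.2 A uniform bound on the ES

**Lemma 4.** *The squared singular values of each of $K$, $K_A$, $K_B$ satisfy*
$$\lambda_j\le\frac Ct\Big(\frac tj\Big)^{2/3}e^{-cj/t}.\tag{12}$$

*Proof.* Let $j\le t$ and $\delta=(j/t)^{1/3}$. Split the function $\hat\psi=m_A$ that defines $K_A$ into the parts $|\kappa|>\delta$ and $|\kappa|\le\delta$. By (10), the first part of $K_A$ has norm at most $Ct^{-1/2}/\delta$.

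The second part is $\sum_Nk_\delta(t-W_N)m_A(\omega_N)$, with $k_\delta(r)=\sin(\delta r)/(\pi r)$. Its terms are orthogonal, because $m_A(\omega_N)$ is odd in $\varepsilon_{N+R}$. Since $W_N$ is strictly increasing, its squared Hilbert–Schmidt norm is at most $D_A\sum_rk_\delta(r)^2=D_A\delta/\pi$. Therefore
$$\sqrt{\lambda_j(K_A)}\le Ct^{-1/2}/\delta+C\sqrt{\delta/j},$$
which is (12). The same holds for $K_B$, and for $K$ by (11) and Weyl's inequality.

For $j>t$, take $\ell\ge1$. In each sum over $N$, keep only the terms with $|H_N-N/2|\le\ell\sqrt t$ and $|N-t/2|\le\ell\sqrt t+C$. The truncated kernel has rank at most $C\ell^2t$, since its dependence on $A$ is spanned by indicators of $(s_0,\mu,N,H_N,\omega_N)$.

The discarded part is a bounded function. It vanishes unless one of the two walks deviates from its mean by more than $\ell\sqrt t$ within $2t$ steps. By Hoeffding's maximal inequality [19], this event has probability at most $4e^{-\ell^2}$. Hence
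$$\sum_{i>j}\lambda_i\le Ce^{-cj/t},\tag{13}$$
and (12) follows because the $\lambda_j$ are nonincreasing. ∎

*Proof of Theorem 1(i) and (ii).* Summing (12) gives $M_n\le Ct^{1-n}$ for $0<n<3/2$. This means $S_n\le\ln t+C$ for $n<1$, and $S_n\ge\ln t-C$ for $1<n<3/2$. Since $S_n$ is nonincreasing in $n$, (i) follows. If $D_A=D_B=0$, then $K=K_{\rm reg}$, so $S_\infty\ge\ln t-C$. This gives (ii). ∎

## 5. Rényi entropies for $n\ge3/2$

### 5.1 Reduction to a random-walk Green function

For $z=(N,h)$, define
$$F_z=\mathbf 1[H_N=h],\quad b(z)=2^{-N}\binom Nh,\quad\bar z=(N,t-N-h),\quad V(z)=b(z)\,b(\bar z).$$
Primes denote the same objects for $\zeta'$. Sums over $z$ are restricted to $V(z)>0$, which forces $t/3\le N\le t$.

Let $y=h-N/2$ and $\bar y=t-2N-y$. Then $V\le Ct^{-1}e^{-c(y^2+\bar y^2)/t}$. In the *window* $|y|,|\bar y|\le\sqrt t\ln t$, Stirling's formula gives uniformly
$$b(z)\simeq\sqrt{\frac4{\pi t}}\,e^{-4y^2/t},\qquad V(z)\simeq\frac4{\pi t}\,e^{-4(y^2+\bar y^2)/t}.$$
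Since $dN\,dh=\frac12dy\,d\bar y$, we obtain
$$\sum_zV(z)^n\simeq\frac1{2n}\Big(\frac4{\pi t}\Big)^{n-1},\qquad\sum_zb(z)\,b(\bar z)^2\simeq\frac1{\sqrt{2\pi t}}.\tag{14}$$

The functions $\Delta_z=F_z\,m_A(\omega_N)$ are mutually orthogonal, with squared norm $D_Ab(z)$, and $K_A=\sum_z\Delta_z\otimes F'_{\bar z}$. Applied to the constant function, $K_B$ gives zero, while $K_A$ gives a vector of squared norm $D_A\sum_zb(z)b(\bar z)^2$. Eqs. (11) and (14) then show that $\sqrt{2\pi t}\,w_A\to D_A$, as claimed in Theorem 1.

By the same orthogonality, the nonzero eigenvalues of $K_A^*K_A$ are those of $D_A\mathcal G$. Here $\mathcal G$ is the Gram matrix
$$\mathcal G_{z_1z_2}=\sqrt{b(\bar z_1)b(\bar z_2)}\;\mathbb E[F_{z_1}F_{z_2}],\qquad\mathbb E[F_{z_1}F_{z_2}]=b(z_1)\,b(z_2-z_1)\quad(N_1\le N_2).$$
The norm of a positive block matrix is at most the sum of the norms of its diagonal blocks. Hence
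$$\|\mathcal G\|\le\sum_N\max_hV(N,h)\le Ct^{-1/2}.\tag{15}$$

Restricting $\mathcal G$ to the window changes its spectrum in $\ell^1$ by at most the sum of $V$ outside the window. This is *negligible*, meaning smaller than any power of $t$.

On the window we compare $\mathcal G$ with $\mathcal G^0=\sqrt V\,G\sqrt V$. The entry $G(z_2-z_1)$ is the probability that a walk with steps $\pm\frac12$ moves by $y_2-y_1$ in $|N_2-N_1|$ steps. The matrix $G$ is translation invariant on $\mathbb Z^2$, with Fourier transform
$$\hat G(\vartheta,\kappa)=\frac{1-|\varphi|^2}{|1-\varphi|^2}\ge0,\qquad\varphi=e^{i\vartheta}\,\frac{1+e^{i\kappa}}2 .$$
So $\mathcal G^0$ is positive and also obeys (15).

Entries with $|y_2-y_1|>t^{1/4}\ln^2t$ are negligible. For all other entries, Stirling's formula gives
$$\mathcal G_{z_1z_2}/\mathcal G^0_{z_1z_2}=\sqrt{b(z_1)/b(z_2)}=1+O(t^{-1/5})\qquad(N_1\le N_2).\tag{16}$$

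### 5.2 Moments of $\mathcal G$ for $n>3/2$

First let $n\ge2$ be an integer. All entries are nonnegative, so (16) gives
$$\mathrm{Tr}\,\mathcal G^n\simeq\sum_{z_1,\dots,z_n}\prod_iV(z_i)\,G(z_{i+1}-z_i),\qquad z_{n+1}=z_1 .$$
Up to negligible terms, $|y_i-y_1|\le nt^{1/4}\ln^2t$. We may therefore set $y_i=y_1$ in the Gaussian weights $V$.

The sum over $y_2,\dots,y_n$ is then the return probability of the walk after $\Lambda=\sum_i|N_{i+1}-N_i|$ steps. It is at most $(1+\Lambda)^{-1/2}$, and asymptotic to $\sqrt{2/(\pi\Lambda)}$ for large $\Lambda$. Put $x_i=2(2N_i+y_1-t)/\sqrt t$. The remaining Riemann sums converge, because $|x_1-x_2|^{-1/2}$ is locally integrable, and
$$\mathrm{Tr}\,\mathcal G^n\simeq\frac{t^{1/4}}{(\pi\sqrt t)^n}\sqrt{\frac2n}\int\frac{e^{-\sum_ix_i^2}\,d^nx}{\sqrt{\sum_i|x_{i+1}-x_i|}}=C_n\,t^{\frac14-\frac n2}.\tag{17}$$
The last step uses $\int dk\,e^{-k^2\Lambda}=\sqrt{\pi/\Lambda}$.

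To pass to real $n$, let $\gamma_j$ be the eigenvalues of $\sqrt t\,\mathcal G$. By (15), the measures $t^{-1/4}\sum_j\gamma_j^2\delta_{\gamma_j}$ are supported in a fixed compact interval. By (17), their integer moments converge. The formula
$$C_n=\frac{\sqrt2}\pi\int dy\int dk\;\mathrm{Tr}\,(e^{-y^2}\mathcal L_k)^n$$
exhibits the limits as the moments of a compactly supported measure, so the measures converge weakly to it. This extends $\mathrm{Tr}\,\mathcal G^n\simeq C_nt^{1/4-n/2}$ to real $n\ge2$.

For $3/2<n<2$, Lemma 4 gives $\gamma_j\le C(t^{1/4}/j)^{2/3}$. The eigenvalues below $\epsilon$ thus contribute at most $C\epsilon^{n-3/2}$ to $t^{-1/4}\sum_j\gamma_j^n$. Letting $\epsilon\to0$ proves the same formula in this range, and shows that $C_n$ is finite.

### 5.3 The critical index

By (16) and (17), $\|\mathcal G-\mathcal G^0\|_2\le Ct^{-1/5-3/8}$. The window has $O(t\ln^2t)$ points, so Hölder's inequality gives $\|\mathcal G-\mathcal G^0\|_{3/2}=o(t^{-1/3})$. It therefore suffices to treat $\mathcal G^0$.

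At fixed $\kappa$, $\hat G$ is a Poisson kernel in $\vartheta$, of width $\kappa^2/8$ for small $\kappa$. Its average over $\vartheta$ is $1$. The average of $\hat G^{3/2}$ is asymptotic to $8/(\pi|\kappa|)$ as $\kappa\to0$. Hence, for any cutoff $\delta=t^{-1/4+o(1)}$,
$$\int_{|\kappa|>\delta}\frac{d\vartheta\,d\kappa}{(2\pi)^2}\,\hat G^{3/2}\simeq\frac2{\pi^2}\ln t .\tag{18}$$

*Upper bound.* Split $G=G_<+G_>$ at $|\kappa|=t^{-1/4}$. The positive matrix $\sqrt VG_<\sqrt V$ has trace $O(t^{-1/4})$ and norm $O(t^{-1/2})$. Its Schatten $3/2$-norm is therefore $O(t^{-1/3})$. For the other part, the Araki–Lieb–Thirring inequality [20] states that
$$\mathrm{Tr}\big(\sqrt VG_>\sqrt V\big)^{3/2}\le\mathrm{Tr}\,V^{3/2}G_>^{3/2}.$$
The right-hand side is at most $\sum_zV^{3/2}$ times the integral in (18).

*Lower bound.* Pack the window with disjoint squares of side $\ell=\lfloor\sqrt t/\ln t\rfloor$. Deleting the entries outside the diagonal blocks cannot increase a Schatten norm [14]. Thus
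$$\mathrm{Tr}(\mathcal G^0)^{3/2}\ge\sum_\square\big(\min_\square V\big)^{3/2}\,\mathrm{Tr}\,G_\square^{3/2},$$
where $G_\square$ is the restriction of $G$ to a square. Evaluate the last trace on plane waves and apply Jensen's inequality. This bounds it below by $\ell^2$ times the average of $(\hat G*\mathcal F_\ell)^{3/2}$, with $\mathcal F_\ell$ the Fejér kernel.

We have $|\nabla\ln\hat G|\le C/\kappa^2$, and $\mathcal F_\ell$ concentrates on the scale $1/\ell$. So $\hat G*\mathcal F_\ell\ge(1-o(1))\hat G$ uniformly for $|\kappa|\ge t^{-1/4}\ln t$. Since $\ell^2\sum_\square(\min_\square V)^{3/2}\simeq\sum_zV^{3/2}$, the two bounds match. Eqs. (14) and (18) give
$$\mathrm{Tr}\,\mathcal G^{3/2}\simeq\frac{4\ln t}{3\pi^{5/2}\sqrt t}.\tag{19}$$

### 5.4 Decoupling of left and right movers

**Lemma 5.** *The operators $J=K_A^*K_B$ and $J'=K_AK_B^*$ have squared Hilbert–Schmidt norm at most $Ct^{-1}\ln t$.*

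*Proof.* By symmetry it suffices to treat $J$. The orthogonality of Section 5.1, applied to $K_B$, gives
$$\|J\|_2^2=D_B\sum_{z_2}b(\bar z_2)\,\mathbb E\Big(\sum_{z_1}\mathbb E[\Delta_{z_1}F_{z_2}]\,F'_{\bar z_1}\Big)^2 .$$
Write $z_2-z_1=(k,j)$. The overlap $\mathbb E[\Delta_{z_1}F_{z_2}]$ vanishes for $k<R$. Otherwise it equals $b(z_1)\,b(k,j)\,\gamma(k,j)$, where $\gamma(k,j)=\mathbb E[m_A(\omega_0)\mid H_k=j]$.

By exchangeability, conditioning a monomial of degree $i$ on $H_k$ leaves squared norm $\binom ki^{-1}$. Hence $\sum_jb(k,j)\gamma(k,j)^2\le C/k$.

For every fixed path $H'$ we also have
$$\sum_{z_1}b(z_2-z_1)\,F'_{\bar z_1}\le1 .$$
Indeed, let $H''$ be an independent copy of $H$. The sum is at most the expected number of $k$ for which $H''_k+k-H'_{N_2-k}$ takes one prescribed value. That sequence is strictly increasing in $k$.

The Cauchy–Schwarz inequality and the bounds $b(z_1),b(\bar z_2)\le Ct^{-1/2}$ now give
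$$\|J\|_2^2\le D_B\sum_{z_1,z_2}b(\bar z_2)\,b(z_1)\,V(z_1)\,b(z_2-z_1)\,\gamma(z_2-z_1)^2\le\frac Ct\sum_{z_1}V(z_1)\sum_{k\le t}\frac1k .$$
Since $\sum_zV\le1$, the lemma follows. ∎

*Proof of Theorem 1(iii).* We have
$$(K_A+K_B)^*(K_A+K_B)=K_A^*K_A+K_B^*K_B+J+J^*.$$
The sum of the first two terms has the same nonzero spectrum as the block matrix with diagonal blocks $K_AK_A^*$, $K_BK_B^*$ and off-diagonal blocks $J'$, $J'^*$. Therefore
$$\|K_A+K_B\|_{2n}^2=(D_A^n+D_B^n)^{1/n}\|\mathcal G\|_n+O(\|J\|_n+\|J'\|_n).$$

For $n\ge2$, Lemma 5 and (17) show that the error is $o(\|\mathcal G\|_n)$. For $3/2\le n<2$, apply Hölder's inequality to the first $t\sqrt{\ln t}$ singular values of $J$ and $J'$. Bound the remaining ones with (12) and Weyl's inequality for products. This yields
$$\|J\|_n^n+\|J'\|_n^n\le Ct^{1-n}(\ln t)^{\frac12+\frac n4}.$$
This is $o(\mathrm{Tr}\,\mathcal G^n)$, including at $n=3/2$, where the power of the logarithm is $7/8$.

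Finally, $\|K_{\rm reg}\|_{2n}^{2n}\le Ct^{1-n}=o(\mathrm{Tr}\,\mathcal G^n)$. Together with Sections 5.2 and 5.3, this proves (2). The upper bound on $\lambda_1$ follows from (11) and (15). The lower bound follows from $\lambda_1\ge M_3/M_2$. ∎

## 6. Operator entanglement spectrum of $\sigma^z$

### 6.1 Limiting distribution

We now prove Theorem 2. Let $Q(q)=\sum_{N,N'}\mathbf 1[q_{N,N'}=q]$, so that $K=1-2Q((t,t)-d)$ for $\sigma_0^z$. Choosing another site only adds a constant to $d$. Define $Q_A$ and $Q_{AB}$ by inserting $\varepsilon_{N+1}$ and $\varepsilon_{N+1}\varepsilon'_{N'+1}$, respectively, in the sum.

Let $X$ and $Y$ also denote the shifts $q\to q-(1,0)$ and $q\to q-(0,1)$ of the argument. Put $\varphi_A=X(1+Z)/2$ and $\varphi_B=Y(1+Z)/2$. Shifting $N$ or $N'$ by one in the sums gives, for $q$ near $(t,t)$,
$$(1-\varphi_A)Q=\tfrac12X(Z-1)Q_A,\qquad(1-\varphi_B)Q_A=\tfrac12Y(Z-1)Q_{AB}.$$
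For a fixed integer $L$, it follows that
$$(1-\varphi_A^L)(1-\varphi_B^L)\,Q=P_L\,Q_{AB},\qquad P_L=\frac{Z(1-Z)^2}4\,\frac{(1-\varphi_A^L)(1-\varphi_B^L)}{(1-\varphi_A)(1-\varphi_B)},$$
where $P_L$ is a polynomial in $X$ and $Y$.

Each of $\varphi_A^LQ$, $\varphi_B^LQ$ and $\varphi_A^L\varphi_B^LQ$ is a binomial average of $Q$ along one diagonal. On a diagonal, the zeros form a renewal process with bounded delay. As $t\to\infty$, the mean of $Q$ tends to $\frac12$, and its covariance at distance $j$ tends to $\frac12(u_j-\frac12)$. This covariance vanishes for large $j$. The three averages therefore tend to $\frac12$ in $L^2$ when $t\to\infty$ and then $L\to\infty$. The kernel $K_L=-2(P_LQ_{AB})((t,t)-d)$ thus satisfies
$$\lim_{L\to\infty}\limsup_{t\to\infty}\|K-K_L\|_2=0 .\tag{20}$$

The functions $\varepsilon_{N+1}F_z/\sqrt{b(z)}$, for all $z$ with $b(z)>0$, are orthonormal. Label those of $A$ by $\xi=(N+h,h)$, and those of $B$ by $\xi'=(t,t)-(h',N'+h')$. In these bases, $Q_{AB}((t,t)-e)$ has matrix elements
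$$\sqrt{b(N,h)}\;\delta_{\xi'-\xi,\,e}\;\sqrt{b(N',h')}.$$
So $K_L$ is a banded block Toeplitz matrix multiplied on both sides by slowly varying weights, and $\|K_L\|=O(t^{-1/2})$.

The symbol of the Toeplitz matrix is $-2P_L$ times the $6\times3$ matrix with entries $\sqrt{\Pr(s_0,\mu)\Pr(\mu')}\,X^{d_1}Y^{d_2}$. By Lemma 2, up to a phase per row, the rows of $X^{d_1}Y^{d_2}$ are:

- $(1,Z,Z)$ for $s_0=0$, with total probability $\frac12$;
- $(1,X^{-1},Y)$ for $s_0=1$, $\mu=0$, with probability $\frac14$;
- $(1,Y,YZ)$ for $s_0=1$, $\mu\ne0$, with total probability $\frac14$.

The Gram matrix of the columns is therefore $\Xi^\dagger\Xi$.

We use the moment argument of Kac, Murdock and Szegő [21]. For integer $m\ge1$, expand $\mathrm{Tr}(K_L^*K_L)^m$ in closed paths. These have bounded length. Inside the window, the product of the weights along a path is $V(z)^m(1+o(1))$, and the paths outside it are negligible. With $g_L=2|P_L|^2$, Eq. (14) gives
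$$\lim_{t\to\infty}t^{m-1}\,\mathrm{Tr}(K_L^*K_L)^m=\frac1m\Big(\frac8\pi\Big)^{m-1}\big\langle\mathrm{Tr}\,(g_L\Xi^\dagger\Xi)^m\big\rangle_\theta .$$
The rescaled spectra are uniformly bounded. Hence (3) holds for $K_L$, with $g_L$ in place of $g$.

It remains to remove $L$. Since $\mathrm{Tr}\,\Xi^\dagger\Xi=1$, the case $m=1$ and (20) give $\langle g_L\rangle_\theta\to1$. Also $g_L\to g$ almost everywhere, and $g_L\le16g$. By Fatou's lemma $g$ is integrable. Dominated convergence then gives $g_L\to g$ in $L^1$ and $\langle g\rangle_\theta=1$.

Let $f$ be smooth with compact support in $(0,\infty)$. The function $x\mapsto x^2f(tx^2)$ has derivative bounded by $Cx$, uniformly in $t$. By Mirsky's inequality, the sums in (3) for $K$ and $K_L$ differ by at most $C(1+\|K_L\|_2)\|K-K_L\|_2$. So (3) holds for such $f$. Both sides define probability measures on $(0,\infty)$, so it holds for all bounded continuous $f$.

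Finally, Section 4.2 shows that $\sum_j\lambda_j(t\lambda_j)^{n-1}$ is bounded for every $n\in(0,3/2)$. This gives uniform integrability, so (3) extends to $f(x)=x^{n-1}$ in that range and to $f(x)=\ln x$. These choices give (4). ∎

### 6.2 Bond dimension

By (13), keeping $O(t\ln(1/\epsilon))$ Schmidt values at the cut leaves a squared error of at most $\epsilon$. By (12), the first $\chi$ values carry weight at most $C(\chi/t)^{1/3}$. At fixed accuracy, the bond dimension needed at this cut is therefore of order $t$ for every traceless diagonal operator.

The exact rank for $\sigma^z$ is of order $t^2$, so the rank bound of Refs. [8,9] is sharp. To see this, take the block $s_0=\mu=\mu'=0$ of $K$. It equals $1-2\sum_zF_z\otimes F'_{\bar z}$ with $t$ replaced by $t-1$, and the sum has $t^2/6+O(t)$ terms. If $\sum_{N\le M}f_N(H_N)=0$ identically, flipping $\zeta_M$ shows that $f_M$ is constant. By induction, all the $f_N$ are constant. The $F_z$ thus obey only $O(t)$ linear relations, as do the $F'_{\bar z}$, and the rank is at least $t^2/6-O(t)$.

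## 7. Traceless operators versus operators with nonzero trace

We now prove Theorem 3. The kernel of $O$ is a rank-one perturbation of $\sqrt{1-p}$ times the kernel of $O'$. Weyl's inequality gives
$$(1-p)\lambda'_{j+2}\le\lambda_{j+1}\le(1-p)\lambda'_j\qquad(j\ge1).\tag{21}$$
All the differences in (5) thus have the same sign. Their absolute values sum to $(1-p)-(1-\lambda_1)=\lambda_1-p$.

Split each $L^2$ space into the constants and their orthogonal complement. The kernel of $O$ becomes a $2\times2$ block matrix whose corner entry is $\sqrt p$. The off-diagonal blocks are vectors of squared norms $(1-p)w_A$ and $(1-p)w_B$. By Theorem 1, all blocks other than the corner have norm $O(t^{-1/4})$. Second-order perturbation theory for the isolated top singular value gives
$$\lambda_1=p+(1-p)(w_A+w_B)+O(t^{-3/4}),$$
which proves (5).

In every case of Theorem 1, $(\lambda'_1)^n=o(M'_n)$ for finite $n$. Summing the $n$th powers of (21) therefore gives the statement on the moments. Applying to (21) the function $-x\ln x$, which is increasing near zero, gives the statement on $S_1$. ∎

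As an example, consider the projector $P_z=(\mathbb 1+\sigma^z)/2$, for which $p=1/2$. For $n>3/2$ we have $M'_n=o(t^{-1/2})$, and hence
$$S_n(P_z)=\frac n{n-1}\Big(\ln2-\frac1{\sqrt{8\pi t}}\Big)+o(t^{-1/2}).$$
This establishes the $t^{-1/2}$ correction fitted in Ref. [12] and fixes its coefficient. For $1<n<3/2$ the approach to saturation is slower, as $t^{1-n}$. The von Neumann entropy is $\frac12\ln t+O(1)$, as proposed in Ref. [11]. For $0<n<1$ there is no saturation, and $S_n(P_z)=\ln t+O(1)$.

## 8. Conclusions

We determined the growth of all Rényi OSE entropies of local diagonal operators in the rule 54 chain. The walk $W_N$ reaches $t$ at a value of $(N,H_N)$ that fluctuates by $\sqrt t$ in each of two directions. This produces order $t$ Schmidt values of size $1/t$, and supports the diffusive mechanism proposed in Ref. [11]. When $D_A+D_B>0$, the singularity of the random-walk Green function adds larger Schmidt values, which take over at $n=3/2$.

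For $\sigma^z$, the moments decay as $t^{-f_n}$ with $f_n=\min(n-1,\frac n2-\frac14)$, apart from the logarithm at $n=3/2$. This excludes both conformal scaling and the expansion of $f_n$ in the powers $n,1/n,1/n^2,\dots$ conjectured in Ref. [12]. Likewise, $\lambda_1$ decays as $t^{-1/2}$ rather than $t^{-2/3}$. The natural scales of the two parts of the ES, $8/(\pi t)$ and $1/(4\sqrt{\pi t})$, cross only at $t\approx330$. This suggests that the exponents measured at $t\lesssim60$ are effective ones.

We have not treated off-diagonal operators or cuts that move with time, and $S_\infty$ of traceless operators is determined only up to $O(1)$. Our proofs also do not apply to the XXZ chain. Still, the prefactors fitted there in Ref. [12] are $1.05(5)$, $0.70(5)$, $0.66(5)$, $0.50(5)$, which agree within their errors with $1,\frac34,\frac58,\frac12$. Whether Eq. (1) holds for that model remains open.
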